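\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\toll}{toll}
\DeclareMathOperator{\price}{price}

\begin{document}
\title{Tight Bounds for D* Navigation on the Square Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard way to steer a robot through unknown terrain is to treat every unseen cell as free, follow a shortest path to the goal, and replan whenever an obstacle appears. This is the rule implemented by D* and D* Lite. In 2005 Mudgal, Tovey, Greenberg and Koenig showed that its worst-case travel distance on grid graphs with $n$ vertices lies between $\Omega(n\log n/\log\log n)$ and $O(n\log n)$. We prove that the answer is $\Theta(n\log n)$, for every tie-breaking rule and every sensor of bounded range. If the robot sees its four neighboring cells, the lower bound holds on the complete $\sqrt n\times\sqrt n$ grid, with no obstacle known in advance. We also determine the cost in terms of the obstacles alone. On the infinite grid with $q$ blocked cells, the robot travels at most $O(q\log q)$ more than the Manhattan distance to the goal. This is tight even when the robot sees everything within distance $q^{1-\varepsilon}$.
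\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and results}
A robot that must reach a goal through unmapped terrain has to plan with incomplete information. The usual choice is to assume that the terrain is passable until it is seen not to be. Stentz's D* algorithm~\cite{Stentz} made the resulting replanning fast enough for practical use, and D* Lite~\cite{KL} produces the same motion by a simpler method. These algorithms have been used extensively in mobile robotics, and a variant was developed for the Mars Exploration Rovers~\cite{CRFS}. Our concern is the distance the robot travels, so we write D* for the rule of motion, whatever its implementation.

The model is as follows. The robot is given an undirected graph $H$ with unit edge lengths, a start vertex $s$ and a goal $t$. A finite set $B$ of vertices, containing neither $s$ nor $t$, is \emph{blocked}. The robot does not know $B$, but a sensor reports the status of some vertices as it moves. A \emph{presumed path} is a simple path in $H$ that avoids all vertices known to be blocked. The robot repeats one step:
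\begin{quote}
\emph{Move along the first edge of a shortest presumed path to $t$.}
\end{quote}
It stops when it reaches $t$ or when no presumed path remains. Its \emph{travel} is the number of moves made. Ties between shortest paths may be broken in any way.

Every sensor must reveal a blocked vertex before the robot enters it, at which point the robot replans. The \emph{contact sensor} does only this. A \emph{grid graph} is a finite induced subgraph of the lattice $\Z^2$, whose vertices we call \emph{cells}. A sensor has \emph{range $R$} if it reports only cells within $\ell_\infty$ distance $R$ of the robot. It is \emph{all-round} if it always reports at least the four neighbors of the robot's cell. Beyond this we allow a sensor to behave arbitrarily. For example, it may or may not see through obstacles.

Mudgal, Tovey, Greenberg and Koenig~\cite{MTGK} proved that the worst-case travel of D* on grid graphs with $n$ vertices is $\Omega(n\log n/\log\log n)$ and $O(n\log n)$. We close this gap. Since the robot is given $H$, an arbitrary grid graph amounts to a partial map: the missing cells are obstacles known from the start. We therefore also study the case in which $H$ is a complete square, or all of $\Z^2$. There the robot begins with a blank map, and a wall influences its behavior only after the robot has found it.

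With a blank map, the number of obstacles is a more informative parameter than the size of the grid. Our first result bounds the travel in these terms.

\begin{theorem}\label{thm:upper}
Let $H$ be a rectangle in $\Z^2$ or all of $\Z^2$, and let $|B|=q\ge1$. For every sensor, the travel of D* is at most $\|s-t\|_1+18q(1+\ln q)$.
\end{theorem}

The main result is a single family of mazes that matches both this bound and that of~\cite{MTGK}.

\begin{theorem}\label{thm:lower}
Let $R\ge1$ and $d\ge2$ be integers, and put $N=2^d$ and $\sigma=2R+5$. Let $Q$ be an $m\times m$ square with $m\ge 6N\sigma$.
\begin{enumerate}
\item[(i)] For $H=Q$, and also for $H=\Z^2$, there are $s,t$ and $B$ with $|B|\le24N^2\sigma$ such that the travel of D* is at least
\[
\|s-t\|_1+2(d-1)N^2\sigma
\]
for every all-round sensor of range $R$.
\item[(ii)] There is an instance in which $H$ is an induced subgraph of $Q$ and the same lower bound holds for every sensor of range $R$, including the contact sensor.
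\end{enumerate}
In both cases the goal is reachable, and the bound holds however ties are broken.
\end{theorem}

\begin{corollary}\label{cor:tight}
For every tie-breaking rule, the worst-case travel of D* is
\begin{enumerate}
\item[(a)] $\Theta(n\log n)$ on grid graphs with at most $n$ vertices, for any sensor of constant range;
\item[(b)] $\Theta(n\log n)$ on the complete square with $n$ cells, for any all-round sensor of constant range;
\item[(c)] $\|s-t\|_1+\Theta(q\log q)$ on $\Z^2$ with at most $q$ blocked cells, for any all-round sensor of range at most $q^{1-\varepsilon}$, where $\varepsilon\in(0,1)$ is fixed.
\end{enumerate}
\end{corollary}

Part (a) settles the question left by~\cite{MTGK}. Depth-first search never makes more than $2n$ moves, so the worst case of D* is larger by a full logarithmic factor. Part (b) shows that this happens without any prior map, and part (c) that a long-range sensor does not prevent it. Our lower bound does not cover a robot that has both a blank map and only a contact sensor.

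We now outline the construction. The robot's estimates of distance to the goal can only rise, and its extra travel is the sum of the rises that occur at its own position. Our maze is one winding corridor with short dead ends, called stubs. Each stub points away from the goal, so the robot passes it by and first walks the whole corridor. This teaches it the walls, after which the stubs are the only places where an exit could be. The robot then tries them one at a time.

What makes the second stage expensive is the space \emph{outside} the corridor, which the robot believes to be free. The walls it has just learned make the presumed route to the goal longer from some stubs than from others. We can adjust these differences, at no cost in area, by moving the stubs up or down. We choose them so that the robot visits the stubs in the postorder of a binary tree, and each level of the tree costs a constant fraction of the corridor's length.

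\subsection{Related work}
Koenig, Tovey and Smirnov~\cite{KTS} proved a lower bound of $\Omega(n\log n/\log\log n)$ for D* on planar graphs. The analysis was continued in~\cite{TGK} and~\cite{MTGK}. The latter paper contains the bounds for grid graphs quoted above, as well as an upper bound of $O(n\log^2n)$ for arbitrary graphs. Its upper bounds rest on the observation that a large rise in the distance estimate corresponds to a long cycle. We use that argument for Theorem~\ref{thm:upper}, and include a proof of the version we need in Appendix~\ref{app:planar}. The additional step is to confine the cycles to the neighborhood of the obstacles, which we do by a parity argument of the kind used by Tim\'ar~\cite{Timar}.

The second stage of our construction resembles the nearest neighbor rule for the traveling salesman problem. Rosenkrantz, Stearns and Lewis~\cite{RSL} showed that this rule can lose a logarithmic factor. Hurkens and Woeginger~\cite{HW} gave unweighted planar examples, and Fritsch~\cite{Fritsch} adapted them to trees. The idea of forcing a binary recursion through ties or near-ties comes from this line of work. There the metric is given to the algorithm. Here it must be realized within a square of proportional area, and by walls that the robot discovers for itself without disturbing the stubs.

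Other navigation strategies have better worst-case guarantees. The wall-following algorithms of Lumelsky and Stepanov~\cite{LS} include one whose extra travel is linear in the total perimeter of the obstacles. A separate literature compares the travel of an online strategy with the length of the best unblocked route; see~\cite{PY,BRS}, and~\cite{Berge} for recent work on grids with blocked edges.

\section{Preliminaries}\label{sec:prelim}

Fix a run of D*. Let $b_1,\dots,b_r$ be the blocked vertices in order of discovery, with simultaneous discoveries ordered arbitrarily. Write
\[
H_i=H-\{b_1,\dots,b_i\},\qquad h_i(v)=\dist_{H_i}(v,t).
\]
The estimates $h_i(v)$ are non-decreasing in $i$. If the robot is at $p_i$ when it discovers $b_i$, the $i$th \emph{rise} is
\[
\Delta_i=h_i(p_i)-h_{i-1}(p_i).
\]
An infinite rise ends the run, and we end the list there. Each move lowers the estimate at the robot's position by exactly one. Hence
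\begin{equation}\label{eq:travel}
\text{travel}\ \le\ h_0(s)+\sum_{i:\,\Delta_i<\infty}\Delta_i .
\end{equation}
In particular every run is finite, and it ends at $t$ whenever $t$ is reachable in $H-B$.

For the lower bound we put $t$ at the origin. The \emph{detour} of a walk is the number of its steps that increase $|x|+|y|$. In the positive quadrant these are the steps north and east. This is the detour number of Hadlock~\cite{Hadlock}. Every walk from $p$ to $t$ satisfies
\begin{equation}\label{eq:detour}
\text{length}=\|p\|_1+2\cdot\text{detour}.
\end{equation}
So D* always follows a presumed path of least detour. Erasing loops from a walk does not increase its detour, so upper bounds on the least detour may be witnessed by walks.

\section{The upper bound}\label{sec:upper}

We need the following form of the counting argument of~\cite{MTGK}. It is proved in Appendix~\ref{app:planar}.

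\begin{lemma}\label{lem:planar}
Let $P$ be a finite planar graph, let $b_1,\dots,b_r$ be distinct vertices of $P$, and put $P_i=P-\{b_1,\dots,b_i\}$. Let $w\ge1$ and $I\subseteq\{1,\dots,r\}$. Suppose that for each $i\in I$ the vertex $b_i$ has neighbors $u_i,v_i$ in $P_i$ with $w\le\dist_{P_i}(u_i,v_i)<\infty$. Then $|I|\le 2|V(P)|/w$.
\end{lemma}

Suppose that $0<\Delta_i<\infty$, and take a shortest path from $p_i$ to $t$ in $H_{i-1}$. It contains $b_i$ as an interior vertex. Let $u_i$ and $v_i$ be the vertices just before and after $b_i$. They are connected in $H_i$, because $u_i$ is connected to $p_i$, $p_i$ to $t$, and $t$ to $v_i$. Replacing $u_ib_iv_i$ by a shortest path in $H_i$ shows that
\begin{equation}\label{eq:gap}
\Delta_i+2\le\dist_{H_i}(u_i,v_i)<\infty .
\end{equation}
If $H$ is planar with $n$ vertices, Lemma~\ref{lem:planar} with $P=H$ shows that the $j$th largest finite rise is at most $2n/j$. By~\eqref{eq:travel} we recover the known bound, for every sensor:
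\begin{equation}\label{eq:known}
\text{travel}\le n+2n(1+\ln n).
\end{equation}
With a blank map we can apply the lemma to a smaller graph.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P$ be the subgraph of $H$ induced by the cells within $\ell_\infty$ distance one of $B$. It has at most $9q$ vertices. We claim that $u_i$ and $v_i$ are connected in $P_i$ whenever $0<\Delta_i<\infty$.

By~\eqref{eq:gap} there is a cycle $C$ in $H_{i-1}$ containing $u_ib_iv_i$. As an edge set, $C$ is the sum modulo $2$ of the unit squares that it encloses. All these squares lie in $H$, since $H$ is a rectangle or $\Z^2$. Let $C'$ be the sum of those enclosed squares that have a corner in $\{b_1,\dots,b_i\}$. Then $C'$ is contained in $P$, and all its degrees are even.

The sets $C$ and $C'$ differ by squares that avoid $b_1,\dots,b_i$, so they have the same edges at these vertices. Thus $C'$ has no edge at $b_1,\dots,b_{i-1}$, and its edges at $b_i$ are exactly $b_iu_i$ and $b_iv_i$. After these two edges are removed, $u_i$ and $v_i$ are the only vertices of odd degree. They therefore lie in one component, which proves the claim.

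Distances in $P_i$ are at least those in $H_i$. By~\eqref{eq:gap} and Lemma~\ref{lem:planar}, the $j$th largest finite rise is at most $18q/j$. There are at most $q$ rises, and the theorem follows from~\eqref{eq:travel}.
\end{proof}

\section{The maze and its first traversal}\label{sec:maze}

Fix $R$, $N=2^d$ and $\sigma=2R+5$ as in Theorem~\ref{thm:lower}, and let $M=4N$. For $1\le i<N$, let $o(i)$ be the largest power of two dividing $i$, and put
\[
\delta_i=2\,o(i),\qquad\text{so that}\qquad 2\le\delta_i\le N .
\]
We write $[a,b]$ for the cell $(a\sigma,b\sigma)$. The goal is $t=(0,0)$, and $Q=\{0,\dots,m-1\}^2$.

The \emph{corridor} is a lattice path, which we describe from west to east by listing its corners (see Figure~\ref{fig:maze}). It begins with the \emph{west mast} $[5,M+6]\to[5,1]$. For $i=1,\dots,N-1$ it continues with the $i$th \emph{arch}
\begin{align*}
[5i,1]&\to[5i+1,1]\to[5i+1,M+1-\delta_i]\to[5i+4,M+1-\delta_i]\\
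&\to[5i+4,M+1]\to[5i+5,M+1]\to[5i+5,1].
\end{align*}
It ends with $[5N,1]\to[5N+1,1]\to[5N+1,M+6]$, whose last segment is the \emph{east mast}. When comparing corridor cells, ``west'' and ``east'' refer to this order along the corridor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.31cm,y=0.22cm]
\draw[thick] (5,20)--(5,1);
\foreach \ii/\dd in {1/2,2/4,3/2,4/8,5/2,6/4,7/2}{
  \draw[thick] (5*\ii,1)--(5*\ii+1,1)--(5*\ii+1,15-\dd)--(5*\ii+4,15-\dd)
     --(5*\ii+4,15)--(5*\ii+5,15)--(5*\ii+5,1);
  \draw[very thick] (5*\ii+3,15-\dd)--(5*\ii+3,15.9-\dd);
  \node at (5*\ii+2.6,17-\dd) {\scriptsize $U_{\ii}$};
}
\foreach \ii in {1,3,5,7}{
  \draw[very thick] (5*\ii+1,2)--(5*\ii+1.7,2);
  \node at (5*\ii+2.8,2) {\scriptsize $L_{\ii}$};
}
\draw[thick] (40,1)--(41,1)--(41,20);
\draw[dotted] (5,20)--(41,20);
\fill (41,20) circle (2pt) node[right] {$s$};
\fill (0,0) circle (2pt) node[left] {$t$};
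\end{tikzpicture}
\caption{The corridor and its stubs for $N=8$, with the arches shortened. The robot first walks from $s$ to the west mast. It then tries the sites in the order $L_1,U_1,L_3,U_3,U_2,L_5,U_5,L_7,U_7,U_6,U_4$. The dotted line is used only in the proof.}
\label{fig:maze}
\end{figure}

A \emph{site} consists of a corridor cell (its \emph{base}), the next $R$ cells in a given direction (its \emph{stub}), and one further cell in that direction (its \emph{cap}). There are two kinds:
\begin{itemize}
\item the \emph{upper site} $U_i$, for $1\le i<N$, has base $[5i+3,M+1-\delta_i]$ and points north;
\item the \emph{lower site} $L_i$, for odd $i<N$, has base $[5i+1,2]$ and points east.
\end{itemize}
Let $T$ be the union of the corridor and the stubs. It induces a tree. A \emph{wall} is a cell outside $T$ that is adjacent to $T$; in particular every cap is a wall. A \emph{corridor wall} is a wall adjacent to the corridor. The blocked set $B$ consists of all walls except the cap of $U_{N/2}$, and $s$ is the top of the east mast.

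The corridor has $(8N^2+5N+6)\sigma\le10N^2\sigma$ edges, so $|T|\le11N^2\sigma$ and
\[
|B|\le2|T|+2\le24N^2\sigma .
\]
All cells within distance two of $T$ lie in $Q$, as will all the routes that we exhibit. The following facts can be read off from the coordinates.
\begin{enumerate}
\item[(F1)] Two corridor cells at least $2R+1$ steps apart along the corridor have $\ell_\infty$ distance more than $R$. Indeed, on the same or consecutive segments their $\ell_1$ distance equals the number of steps, and other segments are at least $\sigma$ apart.
\item[(F2)] The cap of a site has $\ell_\infty$ distance more than $R$ from every cell of $T$ outside the stub of that site.
\item[(F3)] When the corridor is traversed from east to west, the $x$-coordinate never increases, and the $2\sigma$ steps following any base all go south or west.
\end{enumerate}

\begin{prop}\label{prop:first}
Let $H=Q$ or $H=\Z^2$, and let the sensor be all-round with range $R$. Starting at $s$, the robot walks along the corridor, without turning back or entering a stub, until all corridor walls are known. It is then on the west mast, and it has sensed no cap.
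\end{prop}

\begin{proof}
Suppose that the robot has walked in this way as far as $p$, and that some corridor wall is unknown. It knows all walls adjacent to the cells it has visited. So a presumed path from $p$ begins by moving forward, moving backward, or entering a stub based at $p$. We show that moving forward is strictly best.

First we bound the detour of moving forward. If at least $2R+1$ steps of the corridor remain, follow it for $2R+1$ steps to a cell $p'$. Then go due west to the $y$-axis, and south to $t$. By (F1), $p'$ is out of range of every visited cell. By (F3), so is every cell due west of $p'$. The $y$-axis contains no walls. Hence this route avoids all known obstacles, and its detour is the number of north steps among its first $2R+1$ steps.

If at most $2R$ steps remain, then $p$ is on the west mast, and an unknown wall adjoins the mast above $p$. Leave through it. If it is on the east side, take one more step east and go north to two rows above the mast. In every case, finish by going west to the $y$-axis and south. So there is always a presumed path that starts forward and has detour at most $2R+4<\sigma$.

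Now consider a presumed path that does not start forward. It must enter a stub whose base has been visited, and the step into that stub adds one to its detour. If $p$ is at most $\sigma$ steps past the most recent base, then by (F3) the forward route has detour zero and is better. If $p$ is further on, the path must retrace the $\sigma$ steps that follow that base. By (F3) its detour is then at least $\sigma$, and the forward route is again better.

So the robot moves forward until all corridor walls are known. The wall above the west mast can be sensed, from the corridor, only on that mast. By (F2) no cap has been sensed.
\end{proof}

\section{The search for an exit}\label{sec:search}

Throughout this section all corridor walls are known. We assume only that the sensor has range $R$; it need not be all-round. A presumed path can now enter or leave the corridor only between a base and its stub. We first give a formula that predicts which stub the robot tries next, and then evaluate it along the run.

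\subsection{Prices}\label{subsec:prices}
A site is \emph{closed} if every wall adjacent to its stub is known to be blocked, and \emph{open} otherwise. A presumed path from the corridor to $t$ cannot enter the stub of a closed site. An open site is \emph{exposed} if no open lower site lies strictly west of it. Thus the exposed sites are the westernmost open lower site, if there is one, and the open upper sites west of all open lower sites.

For corridor cells $p$ and $p'$, let $D(p,p')$ be the detour of the walk from $p$ to $p'$ along the corridor. Define
\[
\toll(L_i)=0,\qquad \toll(U_i)=(\delta_i+5)\sigma,
\]
and, for a site $\alpha$ with base $a$,
\[
\price(p,\alpha)=D(p,a)+\toll(\alpha).
\]
The toll of an upper site is the climb from its base to the top of the masts. The next two propositions say that prices determine detours to within less than $\sigma$.

\begin{prop}\label{prop:above}
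Let $\alpha$ be open. From the base of $\alpha$, and from any cell of its stub, there is a presumed path to $t$ with detour less than $\toll(\alpha)+\sigma$. Consequently, from any corridor cell $p$ there is one with detour less than $\price(p,\alpha)+\sigma$.
\end{prop}

\begin{prop}\label{prop:below}
Let $\alpha$ be exposed, and let $p$ be a corridor cell. A presumed path from $p$ to $t$ that first leaves the corridor at $\alpha$ has detour at least $\price(p,\alpha)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:above}}
Some wall adjacent to the stub is not known to be blocked. It is not a corridor wall, so it is either the cap or a side wall at least two steps along the stub. Walk along the stub, step into this wall, and take one more step in the same direction.

If $\alpha=U_i$, continue north to row $(M+6)\sigma+2$, then west to the $y$-axis, then south. The walk makes at most $(\delta_i+5)\sigma+2$ steps north and at most two steps east.

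If $\alpha=L_i$, continue east to the column $R+2$ cells east of the base. Go south through the open bottom of the arch to the $x$-axis, and then west. The walk makes at most $R+2$ steps east and at most two steps north.

Neither walk meets a second wall. Each has detour at most $\toll(\alpha)+R+4<\toll(\alpha)+\sigma$. \qed

\subsection{Proof of Proposition~\ref{prop:below}}
The path follows the corridor from $p$ to the base of $\alpha$. We must show that the rest of it, $\pi$, has detour at least $\toll(\alpha)$. This is trivial for a lower site, so let $\alpha=U_k$. If $\pi$ reaches row $(M+6)\sigma$, it climbs at least $(\delta_k+5)\sigma$ rows and we are done. Assume that it does not. We must allow for a path that uses the outside of the corridor as a shortcut and then comes back in.

Join the tops of the two masts by a horizontal segment. Together with the corridor this forms a simple closed curve. The upper stubs are inside it, while the lower stubs and $t$ are outside. The first step of $\pi$ takes it inside. Consider the first time it gets outside. Immediately before that, it must run along the corridor from the base of an upper site $U_{k'}$ to the base of an open lower site.

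Since $U_k$ is exposed, this lower site lies east of $U_k$. Since $\pi$ is simple, this stretch of corridor avoids the base of $U_k$. Hence $k'>k$. The base of $U_{k'}$ is therefore at least $5\sigma$ columns east of the base of $U_k$, which contributes $5\sigma$ to the detour.

On its way to that base, $\pi$ crosses column $(5k+4)\sigma+1$ while on or inside the curve. In that column, all such cells lie in row $(M+1)\sigma$ or above. So $\pi$ also climbs at least $\delta_k\sigma$ rows. Its detour is at least $(\delta_k+5)\sigma$. \qed

\subsection{The order of the visits}
The two propositions give the following rule for the robot's next choice.

\begin{lemma}\label{lem:step}
Suppose that the robot is at a corridor cell $p$ with no open lower site strictly to its west, and that it has not sensed the cap of any open site. Let $\alpha$ be an exposed site such that
\begin{equation}\label{eq:margin}
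\price(p,\beta)\ge\price(p,\alpha)+\sigma\qquad\text{for every other exposed site }\beta .
\end{equation}
Then the robot walks along the corridor to $\alpha$ and enters its stub. If $\alpha\ne U_{N/2}$, it stays there until $\alpha$ is closed and then returns to the base of $\alpha$. It senses no other cap in the meantime.
\end{lemma}

\begin{proof}
By (F2), the set of open sites does not change while the robot is in the corridor. Let $a$ be the base of $\alpha$, and let $p'$ lie between $p$ and $a$. Then $D(p,a)=D(p,p')+D(p',a)$, while $D(p,b)\le D(p,p')+D(p',b)$ for every other base $b$. So~\eqref{eq:margin} holds at $p'$ as well.

Consider a presumed path from $p'$ that first leaves the corridor at a site $\beta\ne\alpha$. We claim that its detour is at least $\price(p',\alpha)+\sigma$. If $\beta$ is exposed, this follows from Proposition~\ref{prop:below} and~\eqref{eq:margin}. Otherwise, let $\lambda$ be the westernmost open lower site. The path passes the base of $\lambda$ and continues at least $2\sigma$ columns further east. Its detour is thus at least $\price(p',\lambda)+2\sigma$. Since $\lambda$ is exposed, the claim follows.

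By Proposition~\ref{prop:above}, no such path is shortest. So the robot moves toward $a$, and at $a$ it enters the stub.

Suppose that the robot is in the stub and $\alpha$ is still open. A presumed path that returns to $a$ must next leave the corridor at another site. By the claim with $p'=a$, its detour is at least $\toll(\alpha)+\sigma$. By Proposition~\ref{prop:above} it is not shortest. If $\alpha\ne U_{N/2}$, all walls of the stub are blocked, so the robot remains in the stub while $\alpha$ is open. The run is finite and a presumed path exists while $\alpha$ is open, so $\alpha$ eventually closes. The site $U_{N/2}$ is always open, so the run continues, and the robot must walk back to $a$. The last assertion follows from (F2).
\end{proof}

Define lists of sites by
\[
S(i)=\begin{cases}
L_i,\ U_i & \text{if $i$ is odd},\\[2pt]
S\bigl(i-\tfrac12 o(i)\bigr),\ S\bigl(i+\tfrac12o(i)\bigr),\ U_i & \text{if $i$ is even}.
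\end{cases}
\]
The list $S(i)$ contains exactly the sites whose index lies strictly between $i-o(i)$ and $i+o(i)$. Its lower sites appear from west to east. In particular $S(N/2)$ lists all sites and ends with $U_{N/2}$.

\begin{lemma}\label{lem:order}
If the robot is on the west mast and has sensed no cap, then it visits the sites in the order $S(N/2)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:step} repeatedly. Initially $L_1$ is the only exposed site, so it is visited first. For the induction, suppose that the robot stands at the base of the site it has just closed, that all earlier sites in the list are closed, and that no later cap has been sensed. By the form of the list, all open lower sites lie to its east. It remains to verify~\eqref{eq:margin} for the next site in the list.

We give all prices in units of $\sigma$. Crossing a whole arch has detour $M+5$ eastward and $M$ westward. Adding the partial arches and the tolls gives the following table.
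\[
\begin{array}{l|ccc}
 & \text{to }L_k,\ k>i & \text{to }U_k\text{ to the east} & \text{to }U_k,\ k<i\\ \hline
\text{from }L_i & (k-i)(M+5) & (k-i)(M+5)+M+6 & (i-k)M+\delta_k+5\\
\text{from }U_i & (k-i-1)(M+5)+\delta_i+4 & (k-i)(M+5)+\delta_i+5 & (i-k)M+\delta_k+5
\end{array}
\]

\emph{After $L_i$.} The next site in the list is $U_i$, which is exposed and has price $M+6$. Any open site to the west is an upper site, with price at least $M+7$. The only other sites that can be exposed are $U_{i+1}$ and $L_{i+2}$, with prices $2M+11$ and $2M+10$. So~\eqref{eq:margin} holds.

\emph{After $U_i$, where $i\ne N/2$.} Write $o=o(i)$, so that $o\le N/4$ and $\delta_i=2o$. All sites with index strictly between $i-o$ and $i+o$ are closed, as are all lower sites to their west. All sites with index at least $i+o$ are open. Hence the exposed sites are among the following, where we omit any whose index is out of range:
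\[
\begin{array}{c|cccc}
\text{site} & L_{i+o+1} & U_{i+o} & U_{i-o} & U_k,\ k<i-o\\ \hline
\text{price}-oM & 7o+4 & 7o+5 & \delta_{i-o}+5 & \ge M
\end{array}
\]
Note that $M=4N\ge7o+5$. There are two cases.

If $i\equiv o\pmod{4o}$, the next site in the list is $L_{i+o+1}$. Here $i-o$ is a multiple of $4o$, so either $U_{i-o}$ does not exist or $\delta_{i-o}\ge8o$. The entry $7o+4$ is therefore smaller than every other entry by at least one.

If $i\equiv3o\pmod{4o}$, the next site in the list is $U_{i-o}$. Here $\delta_{i-o}=4o$, so its entry is $4o+5$. Every other entry is at least $7o+4\ge4o+7$.

In both cases the next site is exposed and satisfies~\eqref{eq:margin}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
For part (i), take the instance of Section~\ref{sec:maze}. The goal is reachable through the cap of $U_{N/2}$, by the route in the proof of Proposition~\ref{prop:above}. By Proposition~\ref{prop:first} and Lemma~\ref{lem:order}, the robot visits the sites in the order $S(N/2)$.

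Fix $o\in\{1,2,4,\dots,N/4\}$. There are $N/(4o)$ indices $i<N$ with $i\equiv3o\pmod{4o}$. For each of them the robot walks from $U_i$ to $U_{i-o}$, with detour $oM\sigma$. These walks occupy disjoint intervals of time, and there are $d-1$ values of $o$. So the detour of the whole run is at least
\[
(d-1)\cdot\frac{NM\sigma}{4}=(d-1)N^2\sigma .
\]
Equation~\eqref{eq:detour} gives the stated bound.

For part (ii), obtain $H$ from $Q$ by deleting every wall other than the caps. Block all caps except that of $U_{N/2}$, and start the robot at the top of the west mast. A deleted cell has the same effect as a cell known to be blocked. So all corridor walls are known from the outset, and Proposition~\ref{prop:first} is not needed. That proposition was the only place where the sensor had to be all-round. Lemma~\ref{lem:order} applies, and the same count gives the bound. \qed

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
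The upper bounds are~\eqref{eq:known} and Theorem~\ref{thm:upper}.

For the lower bounds in (a) and (b), let $m=\lfloor\sqrt n\rfloor$, and let $N$ be the largest power of two with $6N\sigma\le m$. Since $\sigma$ is constant, $N^2\sigma=\Theta(n)$ and $d=\Theta(\log n)$. Apply parts (ii) and (i) of Theorem~\ref{thm:lower}, respectively.

For (c), let $N$ be the largest power of two with $24N^2\sigma\le q$. Then $N^2\sigma>q/96$ and
\[
d=\tfrac12\log_2(q/\sigma)-O(1)\ge\tfrac{\varepsilon}{2}\log_2q-O(1).
\]
Apply part (i) with $H=\Z^2$.
\end{proof}

\section{Open problems}

{\bf 1.} Does the lower bound hold with a blank map and only a contact sensor? Such a robot learns nothing about the walls of a corridor that leads toward the goal, so Proposition~\ref{prop:first} does not apply to it.

\smallskip
{\bf 2.} Many implementations allow diagonal moves of length $\sqrt2$. Our construction uses the fact that steps south and west both have zero detour, which is special to the Manhattan metric. We have not determined the worst case for these other metrics.

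\smallskip
{\bf 3.} The constants in Theorems~\ref{thm:upper} and~\ref{thm:lower} are far apart. For a robot that sees exactly its four neighbors, does the worst-case extra travel, divided by $q\ln q$, tend to a limit?

\appendix

\section{Proof of the planar counting lemma}\label{app:planar}

We prove Lemma~\ref{lem:planar} by the method of~\cite{MTGK}: we build a planar subgraph with many cycles, all of them long, and apply Euler's formula.

Let $K=|I|$, and assume that $K\ge1$. For $i=r,r-1,\dots,0$ we construct a spanning subgraph $F_i$ of $P_i$ with the same components as $P_i$. Let $F_r$ consist of a spanning tree of each component of $P_r$. To obtain $F_{i-1}$, add $b_i$ to $F_i$, together with one edge from $b_i$ to each component of $P_i$ that contains a neighbor of $b_i$. If $i\in I$, choose $b_iu_i$ as the edge to the component containing $u_i$ and $v_i$, and also add $b_iv_i$.

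A step with $i\notin I$ creates no cycle. A step with $i\in I$ increases the dimension of the cycle space by exactly one. Every cycle it creates consists of $u_ib_iv_i$ and a path in $P_i$, and so has length at least $w+2$.

Thus $F_0$ has at most $|V(P)|-1+K$ edges, and a plane drawing of it has $K+1$ faces. The boundary of each face contains a cycle, and each edge borders at most two faces. Therefore
\[
(K+1)(w+2)\le2\bigl(|V(P)|-1+K\bigr),
\]
which gives $Kw\le2|V(P)|$. \qed

\end{document}
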